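# Averaging corrected Newton–Côtes integrals over the step size

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of the theorem of Nourdin and Simon on the existence and compatibility of Newton–Côtes functionals corrected by Lévy areas, for every order $m\in\mathbb N^*$ and every Hölder index $\alpha>1/(2m+1)$. A weighted mean of the approximations over the step size turns out to have an integrable derivative, which forces convergence. No partitions, dyadic refinements or sewing lemma are used. We also treat areas satisfying a weaker, graded bound.

## 1. Introduction

The pathwise study of equations driven by a fractional Brownian motion leads to integrals $\int_0^1 f(y_u)\,\mathrm dx_u$ in which $x$ and $y$ are only $\alpha$-Hölder. Nourdin and Simon [8, Theorem 2.5] constructed such integrals for $\alpha>1/(2m+1)$, when the curve $(x,y)$ comes with a Lévy area of order $2m-2$. In the spirit of Russo and Vallois [9], their integral is a limit

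$$\lim_{\varepsilon\downarrow0}\ \varepsilon^{-1}\int_0^1\mu_{u,u+\varepsilon}\,\mathrm du, \tag{1.1}$$

where $\mu_{st}$ is a Newton–Côtes approximation on $[s,t]$ plus an area term. Two routes to the existence of this limit are available.

(a) The proof in [8] first obtains a limit along each sequence $\varepsilon2^{-n}$, through a dyadic decomposition. A second computation, an induction on dyadic numbers and a continuity argument then show that this limit does not depend on $\varepsilon$. The details are written for $m=1$, and the general case is outlined.

(b) One can instead establish the estimate

$$|\mu_{rs}+\mu_{st}-\mu_{rt}|\le K(t-r)^p,\qquad r\le s\le t, \tag{1.2}$$

for some $p>1$, and apply the sewing lemma of Gubinelli [7] and Feyel and de La Pradelle [1]. This produces a function $\varphi$ with $\mu_{st}=\varphi_t-\varphi_s+O(|t-s|^p)$, which one then inserts in (1.1). See Gomes *et al.* [6, Section 5] for the identification of regularized and rough integrals when $\alpha>1/3$. On this route the work lies in the construction of $\varphi$. The short proof of Feyel, de La Pradelle and Mokobodzki [2] sums a series of dyadic refinements, proves uniqueness of the resulting midpoint-additive function, deduces additivity at rational ratios and concludes by continuity. The other usual proof removes points from a partition one at a time and then compares partitions; see Friz and Hairer [3, Lemma 4.2].

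Our purpose is to pass from (1.2) to (1.1) without constructing $\varphi$. Integrating (1.2) over translations shows that the function of one variable $F(h)=\int\mu_{u,u+h}\,\mathrm du$ almost satisfies Cauchy's equation $F(a)+F(h-a)=F(h)$. Integrating once more, in $a$, shows that $2h^{-2}\int_0^hF$ is close to $F(h)/h$ and has an integrable derivative. This is the whole convergence argument (Lemma 2.5). The estimate (1.2) comes from a single identity, valid for all $m$ (Lemma 2.4). Beyond elementary calculus, only Green's formula on a triangle is needed.

Several ingredients have earlier sources. Integration along chords, combined with Green's formula, is the point of view of [1]. Smoothing was already used in the original construction of the sewing map in [7], and Friz and Seeger [4] measure the left-hand side of (1.2) by integral norms over translations. The stability of Cauchy's equation under errors of order $p>1$ is known from Gajda [5], who uses a dyadic iteration. Solving the exact equation by integrating it is a classical device; see Shapiro [10]. We are not aware of an earlier use of this device for limits such as (1.1). No result from these papers is assumed below.

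## 2. Convergence of the corrected Newton–Côtes functionals

Fix $m\in\mathbb N^*$ and $\alpha\in(1/(2m+1),1)$, and set

$$p=(2m+1)\alpha>1.$$

Let $x,y:[0,1]\to\mathbb R$ be $\alpha$-Hölder and write $\gamma_t=(x_t,y_t)$. As is customary for integrals defined by regularization, *a time index outside $[0,1]$ is replaced by the nearest point of $[0,1]$*. The constants in $O(\cdot)$ never depend on the time variables or on the step size.

The Newton–Côtes measures are $\nu_1=\frac12(\delta_0+\delta_1)$ and, for $m\ge2$,

$$\nu_m=\sum_{j=0}^{2m-2}\Bigg(\int_0^1\prod_{\substack{0\le k\le 2m-2\\ k\ne j}}\frac{(2m-2)u-k}{j-k}\,\mathrm du\Bigg)\delta_{j/(2m-2)}.$$

The measure $\nu_m$ agrees with Lebesgue measure on $[0,1]$ on all polynomials of degree at most $2m-1$. Indeed, it does so up to degree $2m-2$ by Lagrange interpolation, and on $(\theta-\frac12)^{2m-1}$ by symmetry.

Let $T_{rst}$ be the oriented triangle with vertices $\gamma_r,\gamma_s,\gamma_t$ in the $(\xi,\eta)$-plane. We keep the sign convention of [8, (2.11)], under which clockwise triangles count positively. For $g\in\mathscr C^1(\mathbb R)$, Green's formula then reads

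$$\oint_{\gamma_r\to\gamma_s\to\gamma_t\to\gamma_r}g(\eta)\,\mathrm d\xi=\iint_{T_{rst}}g'(\eta)\,\mathrm d\xi\,\mathrm d\eta. \tag{2.1}$$

Denote by $\mathscr P_{2m-2}$ the space of polynomials in $Y$ of degree at most $2m-2$, and by $\|P\|$ the largest absolute value of a coefficient of $P$.

**Definition 2.1** ([8, Definition 2.3]). *An $\alpha$-Lévy area of order $2m-2$ associated with $\gamma$ is a family $(A_{st})_{s,t\in[0,1]}$ of linear forms on $\mathscr P_{2m-2}$ such that, for some constant $C$,*

$$A_{rs}(P)+A_{st}(P)+A_{tr}(P)=-\iint_{T_{rst}}P(\eta)\,\mathrm d\xi\,\mathrm d\eta, \tag{2.2}$$

$$|A_{st}[(Y-\zeta)^k]|\le C|t-s|^{2m\alpha}, \tag{2.3}$$

*whenever $r,s,t\in[0,1]$, $P\in\mathscr P_{2m-2}$, $0\le k\le 2m-2$ and $\zeta$ lies between $y_s$ and $y_t$.*

**Remarks 2.2.** (a) Expanding $P$ in powers of $Y-y_s$, we get from (2.3)

$$A_{st}(P)=O\big(\|P\|\,|t-s|^{2m\alpha}\big). \tag{2.4}$$

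(b) In particular $A_{ss}=0$, so (2.2) with $r=s$ gives $A_{ts}=-A_{st}$. For fixed $P$, it follows that

$$A_{st'}(P)-A_{st}(P)=A_{tt'}(P)+\iint_{T_{stt'}}P(\eta)\,\mathrm d\xi\,\mathrm d\eta=O(|t'-t|^\alpha).$$

By antisymmetry the same bound holds in the first variable, so $(s,t)\mapsto A_{st}(P)$ is continuous.

Here is Theorem 2.5 of [8], together with the rate of convergence stated in its proof.

**Theorem 2.3** (Nourdin and Simon). *Let $A$ be an $\alpha$-Lévy area of order $2m-2$ associated with $\gamma$, and let $f\in\mathscr C^{2m}(\mathbb R)$. As $\varepsilon\downarrow0$, the quantity*

$$\begin{aligned}I^m_\varepsilon={}&\varepsilon^{-1}\int_0^1(x_{u+\varepsilon}-x_u)\int_0^1f\big((1-\theta)y_u+\theta y_{u+\varepsilon}\big)\,\nu_m(\mathrm d\theta)\,\mathrm du\\&+\varepsilon^{-1}\sum_{k=0}^{2m-2}\frac1{(k+1)!}\int_0^1f^{(k+1)}(y_u)\,A_{u,u+\varepsilon}[(Y-y_u)^k]\,\mathrm du\end{aligned}$$

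*tends to a limit, written $\int_0^1f(y_u)\,\mathrm d^{A,m}x_u$, with an error $O(\varepsilon^{(p-1)\wedge\alpha})$. Moreover, if the hypotheses on $A$ and $f$ hold with some $n>m$ in place of $m$, then*

$$\int_0^1f(y_u)\,\mathrm d^{A,j}x_u=\int_0^1f(y_u)\,\mathrm d^{A,m}x_u,\qquad m\le j\le n,$$

*where at order $j$ the area is restricted to $\mathscr P_{2j-2}$.*

For the proof, put

$$N^m_{st}=(x_t-x_s)\int_0^1f\big((1-\theta)y_s+\theta y_t\big)\,\nu_m(\mathrm d\theta),\qquad P_s=\sum_{k=0}^{2m-2}\frac{f^{(k+1)}(y_s)}{(k+1)!}(Y-y_s)^k,$$

and $\mu_{st}=N^m_{st}+A_{st}(P_s)$, so that $I^m_\varepsilon=\varepsilon^{-1}\int_0^1\mu_{u,u+\varepsilon}\,\mathrm du$. The coefficients of $P_s$ are $\mathscr C^1$ functions of $y_s$. Hence

$$\|P_s\|=O(1),\qquad\|P_s-P_r\|=O(|s-r|^\alpha). \tag{2.5}$$

By Remarks 2.2, $\mu$ is continuous and $\mu_{st}=O(|t-s|^\alpha)$. We need one geometric lemma and one analytic lemma.

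**Lemma 2.4.** *For $0\le r\le s\le t\le1$, one has $\mu_{rs}+\mu_{st}-\mu_{rt}=O((t-r)^p)$.*

**Proof.** Let

$$L_{st}=(x_t-x_s)\int_0^1f\big((1-\theta)y_s+\theta y_t\big)\,\mathrm d\theta$$

be the integral of $f(\eta)\,\mathrm d\xi$ along the chord from $\gamma_s$ to $\gamma_t$. By Taylor's formula, $\theta\mapsto f((1-\theta)y_s+\theta y_t)$ is uniformly within $O(|t-s|^{2m\alpha})$ of a polynomial of degree at most $2m-1$. Every $\nu_j$ with $j\ge m$ integrates this polynomial exactly, so

$$N^j_{st}=L_{st}+O(|t-s|^p)\qquad\text{for each fixed }j\ge m. \tag{2.6}$$

Write $h=t-r$. Using (2.6), then (2.1) for $f$ and (2.2) for $P_r$, we obtain

$$\mu_{rs}+\mu_{st}-\mu_{rt}=\iint_{T_{rst}}(f'-P_r)(\eta)\,\mathrm d\xi\,\mathrm d\eta+A_{st}(P_s-P_r)+O(h^p). \tag{2.7}$$

The function $f'-P_r$ vanishes at $y_r$ and is Lipschitz on the range of $y$, uniformly in $r$. It is therefore $O(h^\alpha)$ on $T_{rst}$. This triangle has area $O(h^{2m\alpha})$, by (2.2) and (2.4) with $P=1$. So the first term is $O(h^p)$. The second term is $O(h^p)$ by (2.4) and (2.5). □

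**Lemma 2.5.** *Let $p>1$, and let $\mu$ be any continuous real function on $\{0\le s\le t\le1\}$ satisfying (1.2). Set*

$$F(h)=\int_{\mathbb R}\mu_{u,u+h}\,\mathrm du,\qquad 0\le h\le1.$$

*Then there is a real number $I$ such that $F(h)/h=I+O(h^{p-1})$.*

**Proof.** Taking $r=s=t$ in (1.2) gives $\mu_{tt}=0$. Also, (1.2) holds for all real $r\le s\le t$, because the projection onto $[0,1]$ is nondecreasing and $1$-Lipschitz.

Let $0\le a\le h\le1$. The numbers $\mu_{u,u+a}$, $\mu_{u+a,u+h}$ and $\mu_{u,u+h}$ vanish for $|u|\ge1$. Thus $F$ is continuous and, by translation invariance of Lebesgue measure,

$$|F(a)+F(h-a)-F(h)|=\left|\int_{-1}^1(\mu_{u,u+a}+\mu_{u+a,u+h}-\mu_{u,u+h})\,\mathrm du\right|\le2Kh^p.$$

For $h>0$, integrate over $a\in[0,h]$ and divide by $h^2$. This gives

$$\left|J(h)-\frac{F(h)}h\right|\le2Kh^{p-1},\qquad\text{where}\quad J(h)=\frac2{h^2}\int_0^hF(a)\,\mathrm da. \tag{2.8}$$

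Differentiating $J$, we find

$$|J'(h)|=\frac2h\left|\frac{F(h)}h-J(h)\right|\le4Kh^{p-2}.$$

Since $p>1$, this bound is integrable at $0$. So $J(h)=I+O(h^{p-1})$ for some $I$, and by (2.8) the same is true of $F(h)/h$. □

**Proof of Theorem 2.3.** By Lemma 2.4 we may apply Lemma 2.5 to $\mu$. For $\varepsilon\le1$,

$$I^m_\varepsilon=\frac{F(\varepsilon)}\varepsilon-\frac1\varepsilon\int_{-\varepsilon}^0\mu_{0,u+\varepsilon}\,\mathrm du=I+O(\varepsilon^{p-1})+O(\varepsilon^\alpha).$$

This proves the convergence and the rate.

Now let $A$ have order $2n-2$, let $f\in\mathscr C^{2n}$ and let $m\le j\le n$. The restriction of $A$ to $\mathscr P_{2j-2}$ satisfies Definition 2.1 at order $2j-2$, because $|t-s|\le1$. By (2.3) at order $2n-2$, the area terms of $I^j_\varepsilon$ are $O(\varepsilon^{2n\alpha-1})$, and $2n\alpha>p$. Hence (2.6) yields

$$I^j_\varepsilon=\varepsilon^{-1}\int_0^1L_{u,u+\varepsilon}\,\mathrm du+O(\varepsilon^{p-1}).$$

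The integral on the right does not involve $j$, so all the limits agree. □

**Remark 2.6.** The convention on times beyond $1$ does not affect the result. If $\gamma$ and $A$ are given on a longer interval and are not stopped at time $1$, only the values $u\in[1-\varepsilon,1]$ are concerned, and $I^m_\varepsilon$ changes by $O(\varepsilon^\alpha)$.

## 3. The case of graded Lévy areas

The proof of Theorem 2.3 is complete, and this section is a complement. For $m\ge2$, condition (2.3) restricts the curve itself. As we saw, it forces the triangles $T_{rst}$ to have area $O((t-r)^{2m\alpha})$, whereas Hölder continuity only gives $O((t-r)^{2\alpha})$. Scaling suggests the weaker condition

$$|A_{st}[(Y-y_s)^k]|\le C|t-s|^{(k+2)\alpha},\qquad0\le k\le2m-2. \tag{3.1}$$

The same proof covers this condition, provided the correction uses the Taylor coefficients of $f'$.

**Proposition 3.1.** *Theorem 2.3 remains true if (2.3) is replaced by (3.1) and the weights $1/(k+1)!$ are replaced by $1/k!$.*

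**Proof.** Remarks 2.2 hold with the exponent $2\alpha$ in (2.4). So $\mu$ is still continuous, $\mu_{st}=O(|t-s|^\alpha)$, and (2.6) and (2.7) are unchanged.

Now $P_r$ is the Taylor polynomial of $f'$ at $y_r$ of order $2m-2$. Hence $f'-P_r=O(h^{(2m-1)\alpha})$ on $T_{rst}$, whose area is $O(h^{2\alpha})$, and the first term of (2.7) is $O(h^p)$. For the second term, write

$$P_s-P_r=\sum_{k=0}^{2m-2}\frac{f^{(k+1)}(y_s)-P_r^{(k)}(y_s)}{k!}\,(Y-y_s)^k.$$

By Taylor's formula for $f^{(k+1)}$, the $k$th coefficient is $O(h^{(2m-1-k)\alpha})$. So (3.1) gives $A_{st}(P_s-P_r)=O(h^p)$. The conclusion of Lemma 2.4 therefore holds, and Lemma 2.5 gives the convergence and the rate as before.

Finally, for $m\le j\le n$, the area terms with $k\le2m-2$ are the same in $I^j_\varepsilon$ and $I^m_\varepsilon$. Those with $k\ge2m-1$ are $O(\varepsilon^{p-1})$, by (3.1) at order $2n-2$. Together with (2.6), this gives $I^j_\varepsilon-I^m_\varepsilon=O(\varepsilon^{p-1})$. □
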